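# Ground state factorization in frustrated $XXZ$ systems of arbitrary spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when the separable eigenstates of $XXZ$ arrays in nonuniform fields remain ground states (GS) if some bonds are antiferromagnetic. We show that a star of ferromagnetic bonds can sustain antiferromagnetic bonds between all its outer spins up to an explicit, optimal strength. This holds for any number of spins, any spin sizes and any easy-axis anisotropies, and extends the octopus inequality of Caputo, Liggett and Richthammer beyond isotropic exchange. It implies that factorization, and the merging of all magnetization plateaus, survive a size-independent amount of frustration on any lattice. For alternating fields with one frustrated sublattice we obtain the exact threshold in every dimension. We also give necessary and sufficient conditions for GS factorization in four further classes of frustrated arrays.

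---

An interacting spin system can have an exactly separable GS at special values of the field [1]. Whether a product state is an eigenstate is a local question, and its answer is known in general [2,3]. Whether it is the lowest eigenstate is a global question. It is usually settled by splitting the Hamiltonian into small clusters that the state minimizes simultaneously.

For the $XXZ$ model, Alcaraz, Salinas and Wreszinski found exact interface GS's for any spin and dimension [4]. Cerezo, Rossignoli, Canosa and Ríos obtained a general family of separable GS's in nonuniform fields, at points where all magnetization plateaus meet [5]. Extensions to $XYZ$ and multilevel systems followed [6,7]. The GS proof of [5] works pair by pair and requires every longitudinal coupling to be ferromagnetic. Strong frustration is known to destroy factorization [8], and exact product GS's of frustrated models have mainly come from decompositions into triangles [9–12]. For isotropic exchange a stronger tool exists: the octopus inequality [13], which controls a star of any size. Its proofs and extensions [13–15] rest on the permutation form of the Heisenberg coupling, which anisotropy and fields destroy.

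Here we prove the optimal inequality of this type for $XXZ$ couplings in factorizing fields. We use it to extend the theorem of [5] to frustrated arrays, and to locate exactly where factorization ends in several classes of them.

Let $N$ spins $s_i$, with $S=\sum_i s_i$, be described by

$$H=-\sum_i h^iS_i^z-\sum_{i<j}\left[J^{ij}(S_i^xS_j^x+S_i^yS_j^y)+J_z^{ij}S_i^zS_j^z\right].\tag{1}$$

Let $|\Theta\rangle$ be a product of spin coherent states with a common azimuth and polar angles $\tan(\theta_i/2)=te^{u_i}$, where $t>0$ is free and the $u_i$ are real. Up to $\pi$ rotations of some spins about $z$, the eigenstate conditions of [5] read

$$J_z^{ij}=J^{ij}\cosh(u_i-u_j),\qquad h^i=\sum_j s_jJ^{ij}\sinh(u_j-u_i).\tag{2}$$

We assume (2) throughout, so an array is specified by the $s_i$, $u_i$ and $J^{ij}$. A bond is ferromagnetic (F) if $J^{ij}>0$ and antiferromagnetic (AF) if $J^{ij}<0$. This is also the sign of $J_z^{ij}$, so the rotations above cannot remove it. With $E_\Theta=-\sum_{i<j}s_is_jJ_z^{ij}$,

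$$\mathcal H\equiv H-E_\Theta=\sum_{i<j}J^{ij}K_{ij},\tag{3}$$

$$K_{ij}=\cosh(u_i-u_j)\,(s_is_j-S_i^zS_j^z)-S_i^xS_j^x-S_i^yS_j^y-\sinh(u_j-u_i)\,(s_jS_i^z-s_iS_j^z).\tag{4}$$

Each $K_{ij}$ is nonnegative and annihilates $|\Theta\rangle$ (Appendix A). Hence $|\Theta\rangle$ is a GS iff $\mathcal H\ge0$. In that case its projections onto all magnetizations $M=-S,\dots,S$ are GS's too, and all plateaus merge. The theorem of [5] is the case without AF bonds.

A necessary condition comes from the sectors $M=\pm(S-1)$, where $\mathcal H$ reduces to the $N\times N$ one-magnon matrices

$$L^\pm_{ii}=\varepsilon_i^\pm\equiv\sum_j s_jJ_z^{ij}\pm h^i,\qquad L^\pm_{ij}=-\sqrt{s_is_j}\,J^{ij}.\tag{5}$$

Both must be positive semidefinite. In general this is not sufficient (Appendix E).

*Spin stars.* The central result is the following (Appendix B). *Let site $0$ have only F bonds, at least one of them, and let*

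$$\varepsilon_0=\max(\varepsilon_0^+,\varepsilon_0^-)=\sum_js_jJ_z^{0j}+|h^0|.$$

*Then, for arbitrary spins and arbitrary real $u_i$,*

$$\sum_jJ^{0j}K_{0j}\;\ge\;\frac{s_0}{\varepsilon_0}\sum_{j<k}J^{0j}J^{0k}K_{jk},\tag{6}$$

*and the inequality fails if any coefficient on the right is increased.*

For spins $1/2$ with equal $u_i$, Eq. (6) is the octopus inequality of [13]. The spin-$1/2$ operator (3) with F bonds also generates a reversible asymmetric exclusion process with site fugacities $e^{2u_i}$ (see [16] and Eq. (A2)). Thus (6) is also a sharp octopus inequality for such processes.

The bound cannot be reached with smaller clusters. The difference of its two sides has a one-magnon matrix of rank one whose range involves every site of the star. It is therefore not a sum of nonnegative terms acting on fewer sites.

*Spin lattices.* Take any connected array with F couplings $F^{ij}\ge0$, and let $\varepsilon_i=\max(\varepsilon_i^+,\varepsilon_i^-)$ refer to this array. Choose weights $w_i\ge0$ with $w_i+w_j\le1$ on each of its bonds. *Then $|\Theta\rangle$ is a GS of every array with the same $s_i,u_i$ whose couplings satisfy*

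$$J^{jk}\;\ge\;F^{jk}-\sum_i w_i\,\frac{s_iF^{ij}F^{ik}}{\varepsilon_i}\qquad\text{for all }j<k.\tag{7}$$

Indeed, applying (6) with weight $w_i$ at each site gives

$$\mathcal H\ge\sum_{i<j}(1-w_i-w_j)F^{ij}K_{ij}\ge0.\tag{8}$$

The choice $w_i=0$ is the result of [5], while $w_i=1/2$ is allowed on any graph.

As an illustration, take equal spins $s$ on a lattice of coordination at most $z$, with first neighbor coupling $J>0$ and anisotropy $\Delta\ge1$. Let $\eta=\Delta+\sqrt{\Delta^2-1}$. Each of the exponentially many factorized configurations of [5] has $\varepsilon_i\le zsJ\eta$. Each therefore remains a GS when AF bonds obeying (2) are added with

$$|J^{jk}|\le \frac{n_{jk}J}{2z\eta},\tag{9}$$

where $n_{jk}$ is the number of common neighbors of $j$ and $k$. The bound is independent of the size and of $s$.

Condition (7) is exact for a whole family of lattices (Appendix C). *Let the F bonds join two sublattices $A$ and $B$, with $|A|\ge2$, and let the fields on $B$ be all $\ge0$ or all $\le0$. Add within $A$ the AF bonds*

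$$J^{jk}=-g\sum_{x\in B}\frac{s_xF^{xj}F^{xk}}{\varepsilon_x},\qquad g\ge0.\tag{10}$$

*Then $|\Theta\rangle$ is a GS iff $g\le1$.* No regularity of the graph, spins or couplings is needed.

The main example is the alternating solution of [5] on a bipartite lattice of coordination $z$, with fields $\pm zsJ\sqrt{\Delta^2-1}$. Since $u_i$ is constant on $A$, the bonds (10) are isotropic and leave these fields unchanged. Writing $J^{jk}=-n_{jk}J'$, *the separable states are GS's iff*

$$J'\le\frac{J}{z\,(\Delta+\sqrt{\Delta^2-1})}.\tag{11}$$

This holds for every spin, size and dimension. It covers the sawtooth chain ($z=2$), and the honeycomb ($z=3$) and diamond ($z=4$) lattices with second neighbor exchange on one sublattice.

*GS degeneracy.* If $w_i+w_j<1$ on all F bonds, and in particular for $g<1$, the GS degeneracy is exactly $2S+1$. The GS's of definite magnetization are then the projected states of [5], so their entanglement is unaffected by the frustration. At $g=1$ a flat magnon band reaches the GS energy, and for bounded coordination the degeneracy becomes exponential in $N$ (Appendix D).

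*Exact criteria on general graphs.* Eq. (6) allows sites to be removed one at a time, as in the reduction of an electric network used in [13]. This leads to the following result (Appendix C), in which "one sign" means all $\ge0$ or all $\le0$.

*For arbitrary spins, $|\Theta\rangle$ is a GS iff $L^+\ge0$ and $L^-\ge0$, in each of these cases:*

(a) *All AF bonds share one site, and the fields on the other sites have one sign.*

(b) *There is a single AF bond, and the fields away from its two ends have one sign.*

(c) *All AF bonds and all nonzero fields are confined to three sites.*

(d) *All fields vanish and the graph is series-parallel, i.e., has no $K_4$ minor. The signs of the bonds are arbitrary.*

In (a)–(c) the F bonds may form any graph. The many-body GS problem is thereby reduced to two $N\times N$ matrices. Appendix E shows that the criterion can fail with two disjoint AF bonds, or with one AF bond and fields of both signs elsewhere.

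In case (b), with AF bond $ab$ and the other fields $\ge0$, the condition is

$$s_as_b|J^{ab}|\,e^{u_a+u_b}\le C_{ab}.\tag{12}$$

Here $C_{ab}$ is the effective conductance between $a$ and $b$ when each F bond has conductance $s_is_jJ^{ij}e^{u_i+u_j}$. For spins $1/2$ this is a sharp moving particle lemma. The isotropic case is due to Chen [17], and a one-dimensional version with site disorder, up to a constant, is given by Quastel [18].

Case (d) also holds for easy-plane couplings. Eqs. (2)–(5) remain valid for $u_j=\imath\phi_j$, provided the sums defining $h^i$ vanish. The state $|\Theta\rangle$ then has a common polar angle and azimuths $\phi_j$, as in the helical eigenstates classified in [3], and (d) decides which of these are GS's.

*Spin chains.* The zero bulk field solution of [5] has $u_j=j\gamma$, with $\cosh\gamma=\Delta$. Close this uniform chain with an AF bond obeying (2). By (12), it remains factorized iff

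$$|J^{1N}|\le \frac{J\sinh\gamma}{\sinh[(N-1)\gamma]}.$$

At the threshold the two edge fields vanish as well.

For an easy-plane example, take a uniform ring with $J>0$, $J_z=J\cos(\pi/N)$ and the sign of one transverse coupling reversed. The helix $\phi_j=\pi j/N$ is an eigenstate in zero field. The one-magnon energies $2sJ[\cos(\pi/N)-\cos((2m+1)\pi/N)]$ are nonnegative, so by (d) the helix is a GS for all $N\ge3$ and all $s$.

In summary, separable GS's and the merging of all plateaus do not require every pair to be in its own GS. They persist throughout the region (7), and their exact limit is known for the lattices (10) and the classes (a)–(d). A criterion for all frustrated arrays is not obtained. In particular, if both sublattices carry the coupling $J'$ in an alternating field, Eqs. (9) and (11) locate the threshold only within a factor of two.

---

## Supplemental Material

### Appendix A. Qubit representation and site elimination

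As usual, we realize the spin $s_i$ on the symmetric subspace of $2s_i$ qubits, each carrying the value $u_i$. Then $K_{ij}=\frac12\sum_{p\in i,\,q\in j}\kappa_{pq}$. The operator $\kappa_{pq}$ annihilates parallel qubits, and in the basis $|\!\downarrow_p\uparrow_q\rangle,|\!\uparrow_p\downarrow_q\rangle$ it is

$$\kappa_{pq}=\begin{pmatrix}e^{u_q-u_p}&-1\\-1&e^{u_p-u_q}\end{pmatrix}.\tag{A1}$$

Let $n_p=1$ for a down qubit and $n_p=0$ otherwise, and write amplitudes as $\psi(n)=f(n)\prod_pe^{u_pn_p}$. For real $u$,

$$\langle\psi|\kappa_{pq}|\psi\rangle=e^{u_p+u_q}\sum_{\{n_l\}_{l\ne p,q}}\ \prod_{l\ne p,q}e^{2u_ln_l}\;|f_{10}-f_{01}|^2,\tag{A2}$$

where the subscripts are the values of $n_p,n_q$. Thus $K_{ij}\ge0$. For $|\Theta\rangle$ the function $f$ depends only on $\sum_pn_p$, so $K_{ij}|\Theta\rangle=0$. By (A1), this last identity also holds for imaginary $u$. Flipping all spins maps $u\to-u$ and $h\to-h$, and exchanges $L^+$ and $L^-$.

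From (2), $\varepsilon_i^\pm=\sum_js_jJ^{ij}e^{\pm(u_j-u_i)}$. Hence $L^\pm$ annihilates the vector $(\sqrt{s_i}\,e^{\pm u_i})$. For real $u$ and $\xi_i=\sqrt{s_i}\,e^{\pm u_i}f_i$,

$$\xi^TL^\pm\xi=\sum_{i<j}s_is_jJ^{ij}e^{\pm(u_i+u_j)}(f_i-f_j)^2.\tag{A3}$$

Given a site $x$ with $\varepsilon_x^+>0$, define a reduced array on the other sites by

$$\tilde J^{jk}=J^{jk}+\frac{s_xJ^{xj}J^{xk}}{\varepsilon_x^+}.\tag{A4}$$

Its matrix $\tilde L^+$ is the Schur complement of $L^+$ with respect to $x$. Indeed, the two matrices have the same off-diagonal entries, and both annihilate $(\sqrt{s_j}\,e^{u_j})$. Inserting (A4) in (2) gives

$$\tilde h^j=h^j+s_xJ^{xj}e^{u_j-u_x}\,\frac{h^x}{\varepsilon_x^+}.\tag{A5}$$

If $h^x=0$, the fields are unchanged and $\tilde L^-$ is likewise the Schur complement of $L^-$. Finally, $\mathcal H=\tilde{\mathcal H}+W_x$, with

$$W_x=\sum_jJ^{xj}K_{xj}-\frac{s_x}{\varepsilon_x^+}\sum_{j<k}J^{xj}J^{xk}K_{jk}.\tag{A6}$$

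The matrix $L^+$ of $W_x$ is $\ell\ell^T/\varepsilon_x^+$, where $\ell$ is column $x$ of $L^+$.

### Appendix B. Proof of the star inequality

Take qubits $0,1,\dots,n$ and weights $v_p\ge0$ for $p\ge1$, not all zero. Set

$$X=\sum_{p\ge1}v_p\kappa_{0p},\qquad T=\sum_{1\le p<q}v_pv_q\kappa_{pq},\qquad \mu_\pm=\sum_{p\ge1}v_pe^{\pm(u_p-u_0)}.$$

We show that

$$T\le\max(\mu_+,\mu_-)\,X.\tag{B1}$$

The only external input is the octopus inequality ([13], Theorem 2.3). Applied to the qubit swaps $\tau_{pq}$, it states that for $c_p\ge0$,

$$\sum_{1\le p<q}c_pc_q(1-\tau_{pq})\le\Big(\sum_{q\ge1}c_q\Big)\sum_{p\ge1}c_p(1-\tau_{0p}).\tag{B2}$$

We first deduce (B1) up to a factor of two, and then remove that factor by squaring. The idea of squaring comes from the isotropic proofs [13,14].

*Proof: Step 1. A weaker bound.* Shift $u$ so that $u_0=0$. We claim that

$$T\le\Big(\sum_{p\ge1}v_pe^{|u_p|}\Big)X.\tag{B3}$$

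Write $e^{2u_ln_l}=m_l+r_l(n_l)$, with $m_l=\min(1,e^{2u_l})$ and $r_l\ge0$. Note that $r_0=0$. Expand the product in (A2), and call *frozen* the set $R\subset\{1,\dots,n\}$ of qubits at which $r_l$ is chosen.

For given $R$ and values $n_R$, let $f_R$ be $f$ regarded as a vector on the other qubits, and let

$$\rho(R,n_R)=\prod_{l\in R}r_l(n_l)\prod_{l\notin R}m_l\ge0.$$

Since $e^{u_p}/m_p=e^{|u_p|}$,

$$\langle\psi|\kappa_{pq}|\psi\rangle=e^{|u_p|+|u_q|}\sum_{R\not\ni p,q}\ \sum_{n_R}\rho(R,n_R)\,\langle f_R|1-\tau_{pq}|f_R\rangle .$$

Apply (B2) to each $f_R$, with $c_p=v_pe^{|u_p|}$ for $p\notin R$. Bounding $\sum_{q\notin R}c_q$ by the sum over all $q\ge1$ and summing with the weights $\rho$ gives (B3).

*Step 2. An operator identity.* Let $v_0,\dots,v_n$ be real, and suppose that $a_p=v_pe^{u_p}$ and $b_p=v_pe^{-u_p}$ both sum to zero. For a pair $e=\{p,q\}$ put $v_e=v_pv_q$. Let $\kappa'_e$ be $\kappa_e$ with $u\to-u$. Define $W=-\sum_ev_e\kappa_e$ and $C=\sum_pv_p^2$. Then

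$$W^2-CW=\sum_{e\cap e'=\emptyset}v_ev_{e'}\,\kappa_e\kappa'_{e'},\tag{B4}$$

where the sum runs over ordered pairs $(e,e')$.

To check this, label basis states by the set $A$ of down qubits, with complement $\bar A$. Write $a_A=\sum_{p\in A}a_p$, and similarly $b_A$, and let $C_A=\sum_{p\in A}v_p^2$. By (A1), $W$ moves a down spin between $p$ and $q$ with amplitude $v_pv_q$. Its diagonal element is

$$D_A=-b_Aa_{\bar A}=a_Ab_A=D_{\bar A}.$$

Both sides of (B4) move at most two down spins, so there are three cases.

(i) *Diagonal elements.* The left side is

$$D_A^2+C_AC_{\bar A}-CD_A=(D_A-C_A)(D_{\bar A}-C_{\bar A})=\Big(\sum_{p\ne p'\in A}b_pa_{p'}\Big)\Big(\sum_{q\ne q'\in\bar A}a_qb_{q'}\Big).$$

This equals the right side, with $e=\{p,q\}$ and $e'=\{p',q'\}$.

(ii) *One move,* from $P\cup\{p\}$ to $P\cup\{q\}$. Let $Q$ be the complement of $P\cup\{p,q\}$. Each qubit $l\ne p,q$ provides exactly one two-step path, of amplitude $v_pv_qv_l^2$. The left side is therefore

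$$v_pv_q\,(D_{P\cup p}+D_{P\cup q}-v_p^2-v_q^2)=v_pv_q\,[2a_Pb_P+a_P(b_p+b_q)+b_P(a_p+a_q)].$$

Since $a_p+a_q=-a_P-a_Q$, and similarly for $b$, this equals $-v_pv_q(a_Pb_Q+b_Pa_Q)$. These two terms are the contributions of $e=\{p,q\}$ and of $e'=\{p,q\}$ on the right.

(iii) *Two moves,* from $\{p,p'\}$ to $\{q,q'\}$. There are two matchings and two orders, so both sides equal $4v_pv_{p'}v_qv_{q'}$.

*Step 3. The case $\mu_+=\mu_-=\mu$.* Keep $u_0=0$ and put $v_0=-\mu$. Step 2 applies, with $W=\mu X-T$.

For a pair $e$ of outer qubits, let $X_e$ and $T_e$ be $X$ and $T$ with those two qubits omitted. Primes again denote $u\to-u$. Two pairs containing $0$ are never disjoint, so (B4) becomes

$$CW-W^2=\sum_{e\not\ni0}v_e\Big[\kappa'_e\big(\mu X_e-\tfrac12T_e\big)+\kappa_e\big(\mu X'_e-\tfrac12T'_e\big)\Big].\tag{B5}$$

Now $\sum_{p\ge1}v_pe^{|u_p|}\le\mu_++\mu_-=2\mu$. By (B3), both operators in parentheses are nonnegative. They act on qubits outside $e$, so each product in (B5) is nonnegative too.

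Every eigenvalue $\lambda$ of $W$ thus satisfies $\lambda(C-\lambda)\ge0$. Since $C>0$, we get $W\ge0$.

*Step 4. The case $\mu_+\ne\mu_-$.* By a spin flip we may assume $\mu_+>\mu_-$. Fix the function $f$ and increase $u_0$ until $\mu_+=\mu_-$.

By (A2), $\langle X\rangle$ is proportional to $e^{u_0}$, so $\mu_+\langle X\rangle$ stays constant. Meanwhile $\langle T\rangle$ does not decrease. Step 3 gives $\langle T\rangle\le\mu_+\langle X\rangle$ at the final value of $u_0$, and hence also at the initial one. This proves (B1).

*Step 5. Arbitrary spins.* Take one qubit of site $0$ as the center and all qubits of its neighbors as outer qubits, with $v_p=J^{0j}$ for $p\in j$. Then $\mu_\pm=2\varepsilon_0^\pm$.

Sum (B1) over the $2s_0$ choices of the center, and drop from $T$ the nonnegative terms within a single site. The result is

$$4s_0\sum_{j<k}J^{0j}J^{0k}K_{jk}\le4\varepsilon_0\sum_jJ^{0j}K_{0j},$$

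which is (6).

For optimality, assume $h^0\ge0$, flipping the spins if needed. The difference of the two sides of (6) is $W_0$, whose reduced array (A4) has no bonds. Increasing a coefficient on the right leaves a reduced array with one negative bond. By (A3), $L^+$ then has a negative eigenvalue. ∎

### Appendix C. Proof of the ground state conditions

*Proof for the lattices (10):* For $g\le1$, use (7) with $w_i=g$ on $B$ and $w_i=0$ on $A$.

For $g>1$, assume that the fields on $B$ are $\ge0$, so that $\varepsilon_x=\varepsilon_x^+$. Eliminating the mutually uncoupled sites of $B$ gives

$$\tilde J^{jk}=(1-g)\sum_{x\in B}\frac{s_xF^{xj}F^{xk}}{\varepsilon_x}\le0.$$

These couplings are not all zero, since the array is connected and $|A|\ge2$. By (A3), the Schur complement of $L^+$ has a negative eigenvalue, so $|\Theta\rangle$ is not a GS. ∎

For (a)–(d) we use a version of the familiar triangle argument [9,10]: *on at most three sites, $L^\pm\ge0$ implies $\mathcal H\ge0$.* To see this, note that $\mathcal H$ is the average, over all choices of one qubit $p_i$ per site, of

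$$\sum_{i<j}2s_is_jJ^{ij}\kappa_{p_ip_j}.$$

This operator vanishes on the two aligned states. Every other sector has one down qubit or one up qubit, and there its matrix is $2\sqrt{s_is_j}\,L^\pm_{ij}$. The argument also covers imaginary $u$ with vanishing fields.

It follows that $W_x\ge0$ in two situations:

- ($\alpha$) Site $x$ has only F bonds and $h^x\ge0$. This is Eq. (6).
- ($\beta$) Site $x$ has at most two bonds, $h^x=0$ and $\varepsilon_x^+>0$. Then $W_x$ acts on at most three sites, and both of its one-magnon matrices equal $\ell\ell^T/\varepsilon_x^+$.

*Proof of (a)–(d):* Necessity is clear, so assume $L^\pm\ge0$. If $\varepsilon_x^+=0$, row $x$ of $L^+$ vanishes, so $x$ has no bonds and can be deleted. Otherwise, eliminating a site of type ($\alpha$) or ($\beta$) gives $\mathcal H\ge\tilde{\mathcal H}$ and $\tilde L^+\ge0$. It also gives $\tilde L^-\ge0$ if $h^x=0$.

By (A4) and (A5), a step of type ($\alpha$) lowers no remaining coupling and no remaining field. In (a) and (b) we may assume that the fields in question are $\ge0$.

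(a) Let $a$ be the common site, and suppose an AF bond is present. Since $\varepsilon_a^+=\sum_js_jJ^{aj}e^{u_j-u_a}\ge0$, site $a$ also has an F bond, to some site $x$. All bonds of $x$ are then F, and $h^x\ge0$. Eliminating $x$ preserves hypothesis (a) and $L^+\ge0$. We repeat until no AF bond is left, at which point $\tilde{\mathcal H}\ge0$.

(b) Eliminate all sites other than $a,b$ by steps ($\alpha$). This leaves $\tilde J^{ab}K_{ab}$, and $\tilde L^+\ge0$ means $\tilde J^{ab}\ge0$. By (A3) and Dirichlet's principle, $L^+\ge0$ is equivalent to (12).

(c) Eliminate all other sites by steps ($\alpha$). Their fields stay zero, so $\tilde L^\pm\ge0$ on the last three sites, and the triangle argument applies.

(d) A graph without a $K_4$ minor has a vertex of degree at most two. Removing it and joining its neighbors creates no such minor [19]. The fields stay zero, so steps ($\beta$) reduce the array to a single site. These steps do not use Eq. (6), and they remain valid for imaginary $u$. ∎

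### Appendix D. Ground state degeneracy

Suppose $w_i+w_j<1$ on all F bonds. By (8), every GS is annihilated by all $\kappa_{pq}$ on these bonds, which form a connected graph on the $2S$ qubits. By (A2), $f$ is then invariant under all permutations of the qubits. There is thus exactly one GS for each $M$.

Now take $g=1$ in (10), with fields $\ge0$ on $B$. Then $\mathcal H=\sum_{x\in B}W_x$. We use the localized magnon construction of [20].

For each $j\in A$, let $\xi$ equal $1$ at $j$ and $0$ on the rest of $A$, and fix its values on $B$ by $(L^+\xi)_x=0$. This one-magnon state is supported on $j$ and its neighbors in $B$. It is annihilated by every $W_x$.

Choose any set of sites in $A$ no two of which share a neighbor in $B$, and create the corresponding magnons together. Each $W_x$ meets the support of at most one of them, so the result is a GS. These states are linearly independent, as their components with no magnon on $B$ are distinct basis states. For bounded coordination there are exponentially many such sets.

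### Appendix E. Limits of the one-magnon criterion

*Two disjoint AF bonds.* Take four spins $s$ with equal $u_i$ and $J^{ij}=-v_iv_j$, where $v=(1,1,-1,-1)$. All fields vanish, and $L^\pm=s\,vv^T\ge0$. However,

$$\mathcal H=\tfrac12(\mathbf S_1+\mathbf S_2-\mathbf S_3-\mathbf S_4)^2-2s,$$

which equals $-2s$ on the product of singlets on the pairs $12$ and $34$.

*Fields of both signs.* Take a ring of four spins $s$ with $u=(0,U,-U,0)$ and $U>0$. Let $J^{12}=J^{23}=J^{34}=J>0$ and $J^{14}=-J'$, and put $c=\cosh U$. Then $h^2=-h^3<0$. By (A3), $L^\pm\ge0$ iff $J'\le J/(2c+1)$.

Consider the trial state $|\Psi\rangle=\sum_if_iS_i^z|\Theta\rangle$ with real $f_i$. Since $\mathcal H|\Theta\rangle=0$, a double commutator gives

$$\langle\Psi|\mathcal H|\Psi\rangle=\tfrac12\sum_{i<j}s_is_jJ^{ij}\sin\theta_i\sin\theta_j\,(f_i-f_j)^2 .$$

For $t=1$ we have $\sin\theta_i=1/\cosh u_i$, and this form takes negative values once $J'>J/(2c+c^2)$. Hence, for

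$$\frac{J}{2c+c^2}<J'\le\frac{J}{2c+1},$$

both one-magnon matrices are nonnegative but $|\Theta\rangle$ is not a GS, for any $s$.
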